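\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Density in weighted Sobolev spaces and the Dirichlet index]{Density in higher order weighted Sobolev spaces and the Dirichlet index conjecture on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet index of a symmetric differential expression of order $2n$ on $[0,\infty)$ is the number of linearly independent solutions of the homogeneous equation that have finite energy. Kauffman conjectured that it equals $n$ whenever the coefficients are nonnegative, the leading one is positive and the last one is bounded away from $0$.

We show that the conjecture is false for every $n\geq 2$ and determine all the possible values of the index. They are $n,\dots,2n-1$ in general. They are $n,\dots,2n-2$ if the leading coefficient is $1$, or merely satisfies a one-sided Muckenhoupt condition.

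These results are the case $p=2$ of a theorem on the codimension of the closure of the compactly supported functions in a weighted Sobolev space of order $n$ and exponent $1\leq p<\infty$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All functions are real and, when no interval is named, defined on $[0,\infty)$. A function of the Sobolev space $W^{n,p}$, $1\leq p<\infty$, can be approximated by functions with compact support: it suffices to multiply it by a cut-off. If each derivative carries its own weight, this no longer works, because the Leibniz rule pairs each weight with the wrong derivatives. When $n=1$, one can truncate the values of the function instead. When $n>1$, truncation is not available either, and it becomes a real question whether the approximation is possible.

To be specific, let $a_0,\dots,a_n$ be continuous functions such that
\begin{equation}\label{hyp}
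a_j\geq 0\quad(0\leq j\leq n),\qquad a_n>0,\qquad \inf a_0>0.
\end{equation}
Call $W$ the Banach space of the functions $u\in W^{n,p}_{loc}[0,\infty)$ for which
\begin{equation}\label{norm}
\|u\|_W:=\Big(\sum_{j=0}^n\int_0^\infty a_j|u^{(j)}|^p\Big)^{1/p}<\infty ,
\end{equation}
let $W_c$ be the closure in $W$ of the functions that vanish for large $x$, and set
\[
\kappa:=\dim W/W_c .
\]
The last condition in (\ref{hyp}) keeps the nonzero polynomials out of $W$, and so removes the obvious reason for $\kappa$ to be positive.

When $p=2$, the question whether $\kappa=0$ is an old one in the theory of the differential expressions
\begin{equation}\label{M}
Mu:=\sum_{j=0}^n(-1)^j\big(a_ju^{(j)}\big)^{(j)}.
\end{equation}
The integral $\|u\|_W^2$ is then the Dirichlet integral of $u$, and the dimension $d$ of the space of solutions $u\in W$ of $Mu=0$ is the \emph{Dirichlet index} of $M$. One has $d=n+\kappa$. Having found that positivity of the coefficients does not limit the number of square integrable solutions to $n$ \cite{Ka77}, Kauffman \cite{Ka79} studied the Dirichlet index, showed that $d=n$ for a class of coefficients of power type, and conjectured that $d=n$ in general. This equality is the hypothesis under which the minimization of the Dirichlet integral was treated by Bradley, Hinton and Kauffman \cite{BHK81}. It means that finite energy is the only condition needed at infinity to single out the Friedrichs extension of $M$.

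The case $n=1$ is classical; see for instance Kalf \cite{Kalf74}. When $n=2$, Read \cite{Re82} proved that $d=2$ for arbitrary $a_0$ and $a_1$, under a condition on $a_2$ that holds for all nondecreasing functions. To our knowledge, no example with $d>n$ was known, and Read's theorem had been neither extended nor disproved for $n\geq3$, even when $a_n=1$.

The main results (Theorems \ref{upper} and \ref{lower}) give the exact range of $\kappa$ for every $1\leq p<\infty$. Under (\ref{hyp}) alone,
\begin{equation}\label{r1}
\kappa\leq n-1 .
\end{equation}
Suppose that $n\geq 2$ and that there is a constant $K$ such that
\begin{equation}\label{Ap}
\|a_n^{1/p}\|_{p,(x_1,x_2)}\,\|a_n^{-1/p}\|_{p',(x_2,x_3)}\leq K(x_3-x_1)\quad\text{for all }0\leq x_1<x_2<x_3 .
\end{equation}
This is the one-sided condition $A_p^+$ of Sawyer \cite{Sa86}. It holds for every nondecreasing $a_n$ and for every Muckenhoupt $A_p$ weight. Then
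\begin{equation}\label{r2}
\kappa\leq n-2 .
\end{equation}
Lastly, if $1\leq r<n$ and the functions $a_{r+1},\dots,a_n$ and $1/a_n$ are bounded, then
\begin{equation}\label{r3}
\kappa\leq r-1 .
\end{equation}
In each of the three cases, every value allowed by the inequality is attained with $\mathcal C^\infty$ weights $a_j\geq1$.

Thus, Kauffman's conjecture fails in every order $2n\geq4$, and it fails with leading coefficient $1$ in every order $2n\geq 6$. When $n=p=2$, (\ref{r2}) gives back Read's theorem for nondecreasing $a_2$. The correct form of that theorem in higher order is therefore $d\leq 2n-2$ rather than $d=n$.

The upper bounds are proved by duality. A functional that vanishes on $W_c$ is the limit at infinity of a Lagrange bracket with $n$ terms. If there are $r$ independent functionals of this kind, the last $n-r+1$ terms can never be small together (Lemma \ref{bracket}). Local estimates modulo polynomials (Lemmas \ref{elem} and \ref{key}) then force some function of $W$ to grow like $x^{r-1}$, which (\ref{hyp}) forbids.

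The examples rest on a mechanical idea, best seen when $n=2$. Think of a chain of rigid bars joined by hinges, in which every other bar is kept horizontal and the remaining ones turn about fixed pivots. The chain has one motion, whose amplitude decays geometrically if the pivots are suitably off center. However small the amplitude has become, the motion cannot be stopped without bending a bar or violating a constraint, and the weights can make both very costly. In general, the chain is replaced by splines with prescribed zeros of various derivatives, akin to the null splines of cardinal interpolation (Schoenberg \cite{Sc73}). To keep the higher weights equal to $1$, we need all the motions to decay at nearly the same rate. Lemma \ref{GL} makes this possible.

The application to the Dirichlet index is in Section \ref{application}.

We write $\|\cdot\|_{q,I}$ for the norm of $L^q(I)$, $|I|$ for the length of the interval $I$ and $p'$ for the exponent conjugate to $p$. The polynomials of degree at most $k$ form the space $\mathcal P_k$. The letters $c$ and $C$ stand for positive constants, not always the same. Standard embedding and interpolation inequalities on intervals \cite{AF03} are used freely. In particular, they show that (\ref{norm}) dominates the norm of $W^{n,p}(0,R)$ for every $R>0$.

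\section{Preliminary estimates for the functionals that vanish on $W_c$}\label{dual}

In this section, we assume that
\begin{equation}\label{ass}
1\leq r\leq n\quad\text{and}\quad\kappa\geq r,
\end{equation}
and collect the consequences from which a contradiction will be drawn in Section \ref{general}.

\begin{lemma}\label{bracket}
There are $\R^r$-valued functions $\gamma$, $f_0,\dots,f_n$ and $m_0,\dots,m_{n-1}$ with the following properties. The components of $\gamma$ are in $W$, those of $f_j$ are in $L^{p'}$, and $m_j$ is locally absolutely continuous. With $\mu_j:=a_j^{1/p}f_j$ and $m_{-1}:=0$,
\begin{equation}\label{sys}
m_j'=\mu_j-m_{j-1}\quad(0\leq j\leq n-1),\qquad m_{n-1}=\mu_n\quad\text{a.e.}
\end{equation}
Furthermore, for all large $x$,
\begin{equation}\label{half}
\sum_{j=r-1}^{n-1}|m_j(x)|\,|\gamma^{(j)}(x)|\geq\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ass}), there are $\gamma_1,\dots,\gamma_r\in W$ and a continuous linear map $L:W\to\R^r$ that vanishes on $W_c$ and sends $\gamma_1,\dots,\gamma_r$ to the standard basis. Set $\gamma:=(\gamma_1,\dots,\gamma_r)$. Since $u\mapsto(a_j^{1/p}u^{(j)})_{j}$ embeds $W$ in $(L^p)^{n+1}$, the Hahn-Banach theorem yields functions $f_j$ such that
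\[
Lu=\sum_{j=0}^n\int_0^\infty\mu_ju^{(j)}.
\]
Define $m_j(x):=\int_0^x(\mu_j-m_{j-1})$ for $0\leq j\leq n-1$. By differentiation, we see that for $u\in W$,
\begin{equation}\label{lag}
\sum_{j=0}^{n-1}m_j(x)u^{(j)}(x)=\int_0^x\Big(\sum_{j=0}^{n-1}\mu_ju^{(j)}+m_{n-1}u^{(n)}\Big).
\end{equation}
Every $\varphi\in\mathcal C_0^\infty(0,\infty)$ is the $n$th derivative of a function $u$ that vanishes for large $x$. For this $u$, the relations $Lu=0$ and (\ref{lag}) give $\int(m_{n-1}-\mu_n)\varphi=0$. This proves (\ref{sys}).

It follows that the left-hand side of (\ref{lag}) tends to $Lu$ as $x\to\infty$, for every $u\in W$. Hence, the linear map $w\mapsto\sum_{j=0}^{n-1}(\gamma^{(j)}(x)\cdot w)\,m_j(x)$ of $\R^r$ tends to the identity. To obtain (\ref{half}), apply it to a unit vector orthogonal to the $r-1$ vectors $\gamma(x),\dots,\gamma^{(r-2)}(x)$.
\end{proof}

From now on, $g:=\gamma^{(r-1)}$, and $\varepsilon$ denotes a finite measure on $(0,\infty)$ such that
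\begin{equation}\label{eps}
\|f_j\|_{p',I}\,\|a_j^{1/p}\gamma^{(j)}\|_{p,I}\leq\varepsilon(I),\qquad 0\leq j\leq n,
\end{equation}
for every interval $I$. If $p>1$, the measure with density $\sum_j(|f_j|^{p'}+a_j|\gamma^{(j)}|^p)$ will do, by Young's inequality. If $p=1$, take a multiple of $\sum_ja_j|\gamma^{(j)}|$ as the density.

The next lemma says that $g$ cannot vary slowly compared with its size.

\begin{lemma}\label{slow}
(i) There are no $X>0$ and $h\in L^1(X,\infty)$ such that $|g'|\leq h|g|$ a.e. on $(X,\infty)$.

(ii) If $r<n$, there are no constants $X>1$ and $C>0$ such that every $x>X$ with $g'(x)\neq0$ lies in a bounded open interval $\widetilde I\subset(x-1,\infty)$ satisfying
\begin{equation}\label{osc}
\int_{\widetilde I}|g'|\leq C\varepsilon(\widetilde I)\sup_{\widetilde I}|g| .
\end{equation}
\end{lemma}

\begin{proof}
(i) Otherwise, by Gronwall's inequality in both directions, either $g=0$ on $(X,\infty)$, or $|g|$ is bounded above and away from $0$ there. Recall that $|\gamma|\in L^p$, by (\ref{hyp}). In the first case, $\gamma$ is a polynomial on $(X,\infty)$, hence $0$, and this contradicts (\ref{half}). In the second case, $g'$ is integrable, so $g$ has a nonzero limit. Then $\gamma(x)/x^{r-1}$ has a nonzero limit as well, which contradicts $|\gamma|\in L^p$.

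(ii) Suppose that $X$ and $C$ exist and increase $X$ until $C\varepsilon((X-1,\infty))\leq1/2$. Then (\ref{osc}) gives $\inf_{\widetilde I}|g|\geq\frac12\sup_{\widetilde I}|g|>0$, and so $\int_{\widetilde I}|g'|/|g|\leq2C\varepsilon(\widetilde I)$. Every compact subset of the open set $O:=\{x>X:g'(x)\neq0\}$ is covered by finitely many intervals $\widetilde I$, no three of which have a common point. Therefore, $\int_O|g'|/|g|\leq 2$. This contradicts (i) with $h:=|g'|/|g|$ on $O$ and $h:=0$ elsewhere.
\end{proof}

Two elementary estimates will be needed. The first one passes a lower bound from a derivative to the derivatives of smaller order. The second one controls all the $m_j$ at once.

\begin{lemma}\label{elem}
Let $I$ be an interval of length $\ell$. With constants depending only on $n$:

(i) If $\phi\in\mathcal C^r(I)$ and $|\phi^{(r)}|\geq s>0$ on $I$, there is a subinterval of length $4^{-r}\ell$ on which $|\phi^{(j)}|\geq cs\ell^{r-j}$ for $0\leq j\leq r$.

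(ii) For $0\leq i\leq n-1$,
\[
\sup_I|m_i|\leq C\sum_{j=0}^n\ell^{i-j}\int_I|\mu_j| .
\]
\end{lemma}

\begin{proof}
(i) The function $\phi^{(r-1)}$ is monotone and varies by at least $s\ell/2$ on the middle half of $I$. Hence, $|\phi^{(r-1)}|\geq s\ell/4$ on the first or on the last quarter of $I$. Repeat this argument $r$ times.

(ii) The system (\ref{sys}) is preserved when $m_j$ and $\mu_j$ are replaced by $\ell^{-j}m_j(\ell x)$ and $\ell^{1-j}\mu_j(\ell x)$, so we may assume $\ell=1$. Write $m_j=\widetilde m_j+P_j$, where the $\widetilde m_j$ solve the differential equations in (\ref{sys}) and vanish at the left end of $I$. Then $\sup_I|\widetilde m_i|\leq\sum_{j<n}\int_I|\mu_j|$. Since $P_0'=0$ and $P_j'=-P_{j-1}$, the $P_j$ are, up to sign, the derivatives of $P_{n-1}$, whose components are in $\mathcal P_{n-1}$. By the equivalence of norms on $\mathcal P_{n-1}$, they are bounded on $I$ by $C\int_I|P_{n-1}|=C\int_I|\mu_n-\widetilde m_{n-1}|$.
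\end{proof}

\begin{lemma}\label{key}
Suppose that $r<n$ and let $A>0$ be given. There are constants $X$ and $C$ with the following property. Let $I\subset\widetilde I\subset(X,\infty)$ be bounded intervals, let $\ell:=|I|$, and suppose that for some $s>0$ and some unit vector $v$,
\begin{gather}
v\cdot\gamma^{(r)}\geq s\ \text{ on }I,\qquad
|\gamma^{(j)}|\leq As\ell^{r-j}\ \text{ on }I\quad(r\leq j\leq n-1),\label{k1}\\
s\int_I|\mu_j|\leq A\ell^{j-r}\varepsilon(\widetilde I)\qquad(r<j\leq n).\label{k2}
\end{gather}
Then $s\ell\leq C\varepsilon(\widetilde I)\sup_I|g|$.
\end{lemma}

\begin{proof}
By Lemma \ref{elem} (i) for $\phi=v\cdot\gamma$, there is an interval $I'\subset I$ of length $4^{-r}\ell$ on which $|\gamma^{(j)}|\geq cs\ell^{r-j}$ for $j\leq r$. By (\ref{eps}), $\int_{I'}|\mu_j||\gamma^{(j)}|\leq\varepsilon(\widetilde I)$. Thus,
\[
s\int_{I'}|\mu_j|\leq C\ell^{j-r}\varepsilon(\widetilde I)
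\]
for $j\leq r$, and the same is true for $j>r$ by (\ref{k2}). Lemma \ref{elem} (ii) now gives $s|m_i|\leq C\ell^{i-r}\varepsilon(\widetilde I)$ on $I'$ for every $i$. Insert this and (\ref{k1}) in (\ref{half}) at a point of $I'$ to get
\[
\frac12\leq C\varepsilon(\widetilde I)\,\frac{\sup_I|g|}{s\ell}+C\varepsilon(\widetilde I).
\]
Since $\varepsilon$ is finite, the last term is at most $1/4$ if $X$ is large.
\end{proof}

\section{Preliminary results on pinned splines}\label{splines}

Fix an integer $k\geq1$ and set $Ju(x):=(u(x),\dots,u^{(k-1)}(x))\in\R^k$. Accordingly, the rows and columns of $k\times k$ matrices are numbered from $0$ to $k-1$.

A \emph{chain} on a compact interval $[a,b]$ consists of a finite set of points of $(a,b)$, the \emph{knots}, and of a finite set of pairs $(s,j)$, the \emph{pins}, where $s\in[a,b]$ is not a knot and $0\leq j\leq k$. We require that $(a,k)$ and $(b,k)$ be pins. A \emph{spline} is a function $y\in\mathcal C^{k-1}[a,b]$ that coincides with an element of $\mathcal P_k$ on each interval free of knots. It is \emph{pinned} if $y^{(j)}(s)=0$ for every pin $(s,j)$.

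The chain is \emph{regular} if for every $\xi\in\R^k$ there is exactly one pinned spline $y$ with $Jy(a)=\xi$. Its \emph{transfer matrix} $T$ is then defined by $T\xi:=Jy(b)$. For example, the chain of length $\ell$ with no knot and only the two required pins is regular. Its transfer matrix $E_\ell$ is upper triangular, with entries $\ell^{\beta-\alpha}/(\beta-\alpha)!$ in row $\alpha$ and column $\beta\geq\alpha$.

Two regular chains placed end to end form a regular chain, and the transfer matrices multiply. Indeed, no knot is needed at the junction, because $y^{(k)}$ vanishes on both sides of it. Also, if a regular chain with transfer matrix $(B_{\alpha\beta})$ is dilated by the factor $\eta>0$, its transfer matrix becomes $B_\eta:=(\eta^{\beta-\alpha}B_{\alpha\beta})$.

\begin{lemma}\label{GL}
Every invertible $k\times k$ matrix is the limit of the transfer matrices of a sequence of regular chains whose lengths tend to $0$.
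\end{lemma}

\begin{proof}
The set $\mathcal S$ of the invertible matrices with this property is stable under multiplication. Let $G_j$ be the group of the matrices $\operatorname{diag}(I_j,A)$, where $I_j$ is the identity of size $j$ and $A$ is invertible of size $k-j$. We prove $G_j\subset\mathcal S$ by descending induction. Since $E_\ell\to I_k$ as $\ell\to0$, this is true when $j=k$. Suppose that $0\leq j<k$ and $G_{j+1}\subset\mathcal S$.

Let $B$ be the transfer matrix of a regular chain and suppose that
\begin{equation}\label{block}
B=\begin{pmatrix}U&*\\0&B'\end{pmatrix},
\end{equation}
where $U$ is upper triangular of size $j$ with unit diagonal and $B'$ is invertible. We claim that
\begin{equation}\label{claim}
\operatorname{diag}(I_j,B')\in\mathcal S .
\end{equation}
Let $D_\eta$ be the diagonal matrix with entries $\eta^{-\max(\alpha-j,0)}$. Since $D_\eta^{\pm1}\in G_{j+1}$, the matrix $D_\eta^{-1}B_\eta D_\eta$ is, for fixed $\eta$, a limit of transfer matrices of chains of length at most $C\eta$. Its entries are $\eta^{\min(\beta,j)-\min(\alpha,j)}B_{\alpha\beta}$. By (\ref{block}), it tends to $\operatorname{diag}(I_j,B')$ as $\eta\to0$. This proves (\ref{claim}).

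We use (\ref{claim}) with $B=E_1$ and with the following chain on $[0,3]$. The knots are $1$ and $2$, and the pins are $(0,k)$, $(3,k)$ and $(s,j)$, where $1<s<2$. The pinned splines are the functions
\[
P(x)+c(P)\frac{(x-1)_+^k-(x-2)_+^k}{k!},\qquad
P\in\mathcal P_{k-1},\quad c(P):=-\frac{(k-j)!\,P^{(j)}(s)}{(s-1)^{k-j}} ,
\]
so the chain is regular. On $[2,3]$, such a spline equals $P+c(P)R$, where $R(x):=((x-1)^k-(x-2)^k)/k!$. Since $c(P)=0$ when $\deg P<j$, the transfer matrix $B$ has the form (\ref{block}), and
\begin{equation}\label{det}
\det B'=\det B=1+c(R)=\Big(\frac{s-2}{s-1}\Big)^{k-j}\neq0 .
\end{equation}

If $j=k-1$, then $B'$ is an arbitrary negative number by (\ref{det}), and $G_j\subset\mathcal S$ follows by taking products.

Suppose now that $j<k-1$. Identify $G_j$ with the linear group of $\R^{k-j}$ and call $e$ and $e'$ the first two basis vectors of that space. By (\ref{claim}) for $E_1$, the set $\mathcal S$ contains a matrix $\left(\begin{smallmatrix}1&v\\0&V\end{smallmatrix}\right)$ with $v\neq0$. Multiplying on both sides by elements of $G_{j+1}$, we get all the invertible matrices of this form. Thus, $\mathcal S$ contains the stabilizer $H$ of $e$, a group which acts transitively on $\R^{k-j}\setminus\R e$.

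For the chain on $[0,3]$, the last entry of $B'e$ is $c(x^j/j!)\neq0$, because $R^{(k-1)}=1$. Hence, $B'e\notin\R e$. If $A$ is invertible and $Ae\notin\R e$, choose $Q\in H$ with $QB'e=Ae$. Then $A\in QB'H\subset\mathcal S$. If $Ae\in\R e$, write $A=(A\Pi)\Pi$, where $\Pi$ is the permutation matrix that exchanges $e$ and $e'$. Both factors move $e$ out of $\R e$, so $A\in\mathcal S$ again.
\end{proof}

The next lemma shows that a function which is almost a pinned spline almost obeys the transfer matrix. The factor that vanishes at the knots is essential.

\begin{lemma}\label{peano}
Consider a regular chain on $[0,1]$ with transfer matrix $T$ and set of knots $Z\neq\emptyset$. For every $u\in W^{k+1,1}(0,1)$,
\begin{equation}\label{pe}
|Ju(1)-TJu(0)|\leq C\sum_{\text{pins }(s,j)}|u^{(j)}(s)|+C\int_0^1\operatorname{dist}(x,Z)\,|u^{(k+1)}(x)|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
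The map $u\mapsto Ju(1)-TJu(0)$ vanishes on the pinned splines. By linear algebra, there are vectors $c_{s,j}$ such that
\[
Fu:=Ju(1)-TJu(0)-\sum_{\text{pins }(s,j)}c_{s,j}u^{(j)}(s)
\]
vanishes on all the splines, and in particular on $\mathcal P_k$. By Taylor's formula, $Fu=\int_0^1N(t)u^{(k+1)}(t)\,dt$ with the Peano kernel $N(t):=F\big((\cdot-t)_+^k/k!\big)$. This kernel is piecewise polynomial, with breaks only at the locations of the pins. It vanishes at every $t\in Z$, since $(\cdot-t)_+^k$ is then a spline. Therefore, $|N(t)|\leq C\operatorname{dist}(t,Z)$.
\end{proof}

\section{The possible codimensions}\label{general}

We begin with the upper bounds.

\begin{theorem}\label{upper}
Suppose that $1\leq p<\infty$ and that (\ref{hyp}) holds. Then:

(i) $\kappa\leq n-1$.

(ii) If $n\geq2$ and $a_n$ satisfies (\ref{Ap}), then $\kappa\leq n-2$.

(iii) If $1\leq r<n$ and $a_{r+1},\dots,a_n$ and $1/a_n$ are bounded, then $\kappa\leq r-1$.
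\end{theorem}

\begin{proof}
We assume $\kappa\geq r$, with $r=n$ in (i) and $r=n-1$ in (ii), and use the notation of Section \ref{dual}.

(i) Here (\ref{half}) reads $|\mu_n||g|\geq1/2$, and $g'=\gamma^{(n)}$. Thus, $|g'|\leq h|g|$ a.e. for large $x$, with $h:=2|\mu_n||\gamma^{(n)}|\in L^1$. This contradicts Lemma \ref{slow} (i).

(ii) Now $g'=\gamma^{(n-1)}$ is continuous. Let $x$ be large, with $g'(x)\neq0$. Choose $x_0\in(x-1,x)$ so that $|g'-g'(x_0)|<|g'(x_0)|/4$ on $[x_0,x]$. Given $x_i$, set $s_i:=|g'(x_i)|$ and let $x_{i+1}$ be the first point after $x_i$ where $|g'-g'(x_i)|=s_i/4$. There is such a point, for otherwise Lemma \ref{elem} (i) on long intervals would contradict $|\gamma|\in L^p$. Set $I_i:=(x_i,x_{i+1})$ and $\ell_i:=|I_i|$. Then $x\in I_0$ and $\frac34s_i\leq s_{i+1}\leq\frac54s_i$.

If $\ell_{i+1}>4\ell_i$, then $s_{i+1}\ell_{i+1}\geq3s_i\ell_i$. This cannot happen for every $i$, since Lemma \ref{elem} (i) would give
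\[
\int_{I_i}|\gamma|^p\geq c\,\ell_i(s_i\ell_i^{n-1})^p\to\infty .
\]
Let $i$ be the first index with $\ell_{i+1}\leq4\ell_i$ and set $\widetilde I:=(x_0,x_{i+2})$. Summing a geometric series, we find
\begin{equation}\label{sum}
\int_{\widetilde I}|g'|\leq\frac54\sum_{l=0}^{i+1}s_l\ell_l\leq Cs_i\ell_i .
\end{equation}

We apply Lemma \ref{key} with $I=I_i$, $s=\frac34s_i$ and $v=g'(x_i)/s_i$. Condition (\ref{k1}) is clear. Since $s\leq s_{i+1}\leq4\int_{I_{i+1}}|\gamma^{(n)}|$, H\"older's inequality, (\ref{eps}) and (\ref{Ap}) yield
\[
s\int_{I_i}|\mu_n|\leq4\|a_n^{1/p}\|_{p,I_i}\|a_n^{-1/p}\|_{p',I_{i+1}}\,\varepsilon(\widetilde I)\leq20K\ell_i\,\varepsilon(\widetilde I),
\]
which is (\ref{k2}). By Lemma \ref{key} and (\ref{sum}), the interval $\widetilde I$ satisfies (\ref{osc}) with $C$ independent of $x$. This contradicts Lemma \ref{slow} (ii).

(iii) The case $r=n-1$ is contained in (ii), so let $r\leq n-2$. Since $|\gamma|$ and $|\gamma^{(n)}|$ are in $L^p$, so is $|\gamma^{(r)}|$. Set $\sigma(I):=\|\gamma^{(r)}\|_{p,I}+\|\gamma^{(n)}\|_{p,I}$. After increasing the finite measure $\varepsilon$, we may assume that $\|f_j\|_{p',I}\,\sigma(I)\leq\varepsilon(I)$ for all $j$ and all intervals $I$.

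Let $x$ be large, with $g'(x)=\gamma^{(r)}(x)\neq0$. Among the open intervals $\widetilde I$ with center $x$ and length $\ell\leq1$, choose the largest one such that
\begin{equation}\label{stop}
\ell^{n-r-1/p}\|\gamma^{(n)}\|_{p,\widetilde I}\leq S:=\sup_{\widetilde I}|\gamma^{(r)}| .
\end{equation}
This is possible because (\ref{stop}) holds for small $\ell$ and both sides are continuous in $\ell$. Either (\ref{stop}) is an equality, or $\ell=1$ and the Sobolev inequality applies. In both cases, $S\leq C\ell^{n-r-1/p}\sigma(\widetilde I)$. Since $a_j$ is bounded for $j>r$, we infer that
\begin{equation}\label{mu}
S\int_{\widetilde I}|\mu_j|\leq CS\ell^{1/p}\|f_j\|_{p',\widetilde I}\leq C\ell^{n-r}\varepsilon(\widetilde I)\leq C\ell^{j-r}\varepsilon(\widetilde I),\qquad r<j\leq n .
\end{equation}

On the other hand, (\ref{stop}) and interpolation give $|\gamma^{(j)}|\leq CS\ell^{r-j}$ on $\widetilde I$ for $r\leq j\leq n-1$. The case $j=r+1$ shows that there are a unit vector $v$ and an interval $I\subset\widetilde I$ of length $c\ell$ on which $v\cdot\gamma^{(r)}\geq S/2$. Together with (\ref{mu}), this verifies the hypotheses of Lemma \ref{key} with $s=S/2$. Hence,
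\[
\int_{\widetilde I}|g'|\leq S\ell\leq C\varepsilon(\widetilde I)\sup_{\widetilde I}|g|,
\]
and Lemma \ref{slow} (ii) is contradicted once more.
\end{proof}

A single family of examples shows that all three bounds are sharp.

\begin{theorem}\label{lower}
Suppose that $1\leq p<\infty$ and $1\leq k\leq n-1$. There are $\mathcal C^\infty$ functions $a_0,\dots,a_n\geq1$, with $a_j=1$ for $j>k+1$, such that $\kappa=k$.
\end{theorem}

\begin{proof}
For any such weights, $\kappa\leq k$ by Theorem \ref{upper} (i) if $k=n-1$ and by Theorem \ref{upper} (iii) otherwise. We construct the weights together with a continuous linear map $L$ from $W$ onto $\R^k$ that vanishes on $W_c$.

\emph{The weights.} Fix $\theta\in(0,1)$ with $\theta^n>1/2$, and then $\lambda$, $\beta$ and $\Lambda$ such that
\begin{equation}\label{par}
\tfrac12<\lambda<\beta<\theta^n,\qquad\Lambda>2,\qquad\Lambda\beta\theta<1 .
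\end{equation}
By Lemma \ref{GL}, there are arbitrarily short regular chains with transfer matrix arbitrarily close to $\frac12I_k$. Extend one of them to $[0,1]$ by a chain without knots. The resulting transfer matrix $T$ can be made as close as we wish to $\frac12E_1$, whose only eigenvalue is $1/2$. Thus, we may assume that $T$ and $T^{-1}$ have spectral radii less than $\lambda$ and $\Lambda$, so that
\begin{equation}\label{pow}
\|T^i\|\leq C\lambda^i,\qquad\|T^{-i}\|\leq C\Lambda^i,\qquad i\geq0 .
\end{equation}
The chain has knots, since $T\neq E_1$.

Repeat this chain periodically on $[0,\infty)$. Below, $t$ runs over all the knots and $(s,j)$ over all the pins. Let $4h\leq 1$ be the least distance between two distinct points that carry a knot or a pin. Choose $\chi\in\mathcal C_0^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and set
\[
b(x):=\beta^{-px},\qquad\delta(x):=\tfrac12h\theta^x,\qquad\chi_z(x):=\chi\big((x-z)/\delta(z)\big).
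\]
Define $a_j:=1$ for $j>k+1$ and
\begin{align*}
a_j&:=b\Big(1+\sum_{s:\,(s,j)\text{ is a pin}}\delta(s)^{-p-1}\chi_s\Big),\qquad0\leq j\leq k,\\
a_{k+1}&:=1+b\,\delta^{p-1}+b\,\delta^{-p}\Big(1-\sum_t\chi_t\Big).
\end{align*}
These functions are smooth and at least $1$. On $[i-1,i+2]$, $b$ and $\delta$ are comparable with $\beta^{-pi}$ and $\theta^i$, uniformly in $i$.

\emph{The map $L$.} We claim that for $u\in W$ and $i\geq1$,
\begin{equation}\label{step}
|Ju(i+1)-TJu(i)|\leq C(\beta\theta)^i\|u\|_W .
\end{equation}
It suffices to estimate the terms of (\ref{pe}), translated to $[i,i+1]$. Let $F$ be the union of the intervals $|x-t|\leq2\delta(t)$. Outside $F$ we have $a_{k+1}\geq b\delta^{-p}$, and so
\begin{equation}\label{off}
\int_{[i-1,i+2]\setminus F}|u^{(k+1)}|\leq C(\beta\theta)^i\|u\|_W .
\end{equation}
The set $F\cap[i,i+1]$ has measure at most $C\theta^i$. On this set, the distance to the knots is at most $C\theta^i$ and $a_{k+1}\geq b\delta^{p-1}$. By H\"older's inequality, its contribution to the integral in (\ref{pe}) is at most
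\[
C\theta^i\cdot\theta^{i/p'}\cdot\beta^i\theta^{-i/p'}\|u\|_W=C(\beta\theta)^i\|u\|_W .
\]

Next, let $(s,j)$ be a pin with $s\in[i,i+1]$ and set $Q:=(s-\delta(s),s+\delta(s))$. Then
\[
|u^{(j)}(s)|\leq|Q|^{-1/p}\|u^{(j)}\|_{p,Q}+\int_Q|u^{(j+1)}| .
\]
The first term is at most $C(\beta\theta)^i\|u\|_W$, because $a_j\geq b\,\delta(s)^{-p-1}$ on $Q$. If $j=k$, the second one is covered by (\ref{off}). If $j<k$, both $a_{j+1}$ and $a_{j+2}$ are at least $b$ on $(s-h,s+h)$. The Sobolev inequality on this interval gives $\sup_Q|u^{(j+1)}|\leq C\beta^i\|u\|_W$, and $|Q|\leq C\theta^i$. This proves (\ref{step}).

By (\ref{pow}) and (\ref{step}), two consecutive terms of the sequence $T^{-i}Ju(i)$ differ by at most $C(\Lambda\beta\theta)^i\|u\|_W$. In view of (\ref{par}),
\[
Lu:=\lim_{i\to\infty}T^{-i}Ju(i)
\]
exists and defines a continuous linear map on $W$. It vanishes when $u$ has compact support, hence on $W_c$.

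\emph{Surjectivity.} Given $\xi\in\R^k$, let $y$ be the pinned spline on $[0,\infty)$ with $Jy(0)=\xi$, so that $Jy(i)=T^i\xi$. By (\ref{pow}), the derivatives of $y$ of order at most $k$ are $O(\lambda^i)$ on $[i,i+1]$, and so are the jumps $c_t$ of $y^{(k)}$ at the knots in that interval. Choose $\phi\in\mathcal C^\infty(\R)$ with $\phi(x)=x_+^k/k!$ for $|x|\geq1$. Set $\psi(x):=\phi(x)-x_+^k/k!$ and
\[
u(x):=y(x)+\sum_tc_t\,\delta(t)^k\,\psi\big((x-t)/\delta(t)\big).
\]
Then $u$ is smooth, and $u=y$ outside the intervals $|x-t|\leq\delta(t)$.

Let $j\leq k$. On $[i,i+1]$ we have $|u^{(j)}|\leq C\lambda^i$. If $(s,j)$ is a pin in that interval, then $|u^{(j)}|\leq C\lambda^i\theta^i$ on the support of $\chi_s$, since $u$ is a polynomial there and $u^{(j)}(s)=0$. Hence,
\[
\int_i^{i+1}a_j|u^{(j)}|^p\leq C(\lambda/\beta)^{pi}.
\]
Let now $j>k$. Then $u^{(j)}$ vanishes outside the intervals $|x-t|\leq\delta(t)$. On those contained in $[i,i+1]$, we have $|u^{(j)}|\leq C\lambda^i\theta^{(k-j)i}$ and $a_{k+1}=1+b\delta^{p-1}$. Hence,
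\[
\int_i^{i+1}a_j|u^{(j)}|^p\leq C(\lambda/\beta)^{pi}+C(\lambda/\theta^n)^{pi}.
\]
By (\ref{par}), $u\in W$. Finally, $Ju(i)=T^i\xi$ for every $i$, so that $Lu=\xi$.
\end{proof}

\begin{remark}
When $k=1$, Lemma \ref{GL} can be bypassed. Take the knots $1/3$ and $2/3$ and the pins $(0,1)$, $(5/9,0)$ and $(1,1)$. Then $T=-1/2$ and (\ref{pow}) holds. This is the chain of bars of the Introduction, and it gives completely explicit weights with $\kappa=1$ for every $n\geq2$.
\end{remark}

Since $\kappa=0$ when all the weights are $1$, the two theorems combine as follows.

\begin{corollary}\label{range}
Let $1\leq p<\infty$. Under the hypotheses of parts (i), (ii) and (iii) of Theorem \ref{upper}, the set of possible values of $\kappa$ is $\{0,\dots,n-1\}$, $\{0,\dots,n-2\}$ and $\{0,\dots,r-1\}$, respectively. All these values occur with $\mathcal C^\infty$ weights $a_j\geq1$ and, in the last two cases, with $a_n=1$.
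\end{corollary}

\section{An application to the Dirichlet index}\label{application}

In this section $p=2$, so that $W$ is a Hilbert space. For $u\in W$, the equation $Mu=0$, with $M$ given by (\ref{M}), is understood in the sense of distributions on $(0,\infty)$. Its solutions are classical if the coefficients are smooth. Recall that $d$ is the dimension of the space of solutions in $W$. As the coefficients are real, complex solutions would lead to the same number.

\begin{theorem}\label{index}
Let $M$ be the expression (\ref{M}), with continuous coefficients satisfying (\ref{hyp}). Then:

(i) $n\leq d\leq2n-1$.

(ii) If $n\geq2$ and $a_n$ satisfies (\ref{Ap}) with $p=2$, in particular if $a_n$ is nondecreasing, then $d\leq2n-2$.

(iii) If $1\leq r<n$ and $a_{r+1},\dots,a_n$ and $1/a_n$ are bounded, then $d\leq n+r-1$.

\noindent In each case, every integer from $n$ to the upper bound is the Dirichlet index of such an expression with $\mathcal C^\infty$ coefficients $a_j\geq1$. In (ii) and (iii), one may take $a_n=1$.
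\end{theorem}

\begin{proof}
By Corollary \ref{range}, we only have to check that $d=n+\kappa$. Let $W_0$ be the closure of $\mathcal C_0^\infty(0,\infty)$ in $W$. A function $u\in W$ solves $Mu=0$ if and only if it is orthogonal to $W_0$. Thus, $d=\dim W/W_0$.

The map $\tau u:=(u(0),\dots,u^{(n-1)}(0))$ is continuous from $W_c$ onto $\R^n$ and vanishes on $W_0$. Conversely, suppose that $u\in W_c$ and $\tau u=0$. Let $u_i\to u$, with $u_i$ compactly supported in $[0,\infty)$. Since $\tau u_i\to0$, we may arrange that $\tau u_i=0$ by subtracting small combinations of $n$ fixed functions with compact support. Then $u_i\in W_0^{n,2}(0,R_i)$ for some $R_i$, and this space is contained in $W_0$ because the weights are bounded on $[0,R_i]$. Hence, $u\in W_0$. It follows that $\dim W_c/W_0=n$ and $d=n+\kappa$.
\end{proof}

\begin{remark}
Suppose that the coefficients are smooth. The Friedrichs extension of $M$ on $\mathcal C_0^\infty(0,\infty)$ has domain $\{u\in W_0:Mu\in L^2\}$ and is a bijection onto $L^2$. By the above proof, $W_0$ has codimension $\kappa$ in $\{u\in W:\tau u=0\}$. Consequently, for every $f\in L^2$, the solutions of
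\[
Mu=f,\qquad u(0)=\dots=u^{(n-1)}(0)=0,\qquad\sum_{j=0}^n\int_0^\infty a_j|u^{(j)}|^2<\infty
\]
form an affine space of dimension $\kappa$. For the expressions of Theorem \ref{lower}, this problem is therefore not uniquely solvable, and finiteness of the Dirichlet integral does not characterize the Friedrichs extension at infinity.
\end{remark}

\end{document}
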